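\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fN}{\mathfrak{N}}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
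\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Normed classes without a perfect completion]{Normed functional classes without a perfect completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative answer to a question of Aronszajn and Smith: a normed class of functions may have a functional completion without having a perfect one. There is then no smallest class of exceptional sets outside which the elements of the completion are defined. This happens for the smooth functions on the two-dimensional torus with the graph norm of \(\ii\partial_t + \partial_x^2\). For the graph norm of \(\partial_t^2 - c^2\partial_x^2\), a perfect completion exists if and only if \(c\) is rational. We also prove that the answer is positive if one only admits exceptional classes defined by families of measures.
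\end{abstract}

\maketitle

\section{Introduction and main results}

Let \(E\) be a set and let \(\cF\) be a \emph{normed class} on \(E\), that is, a normed vector space of complex functions defined at every point of \(E\). We are concerned with how precisely the elements of the abstract completion \(X\) of \(\cF\) can be represented by functions on \(E\). If point evaluations are continuous, then these elements have a value at every point. In general, some sets have to be neglected. For example, the completion of \(C_c^\infty(\R^N)\) in the \(W^{1,2}\) norm consists of functions defined outside sets of Lebesgue measure zero. One can do better and define them outside sets of capacity zero, and no further improvement is possible; see \cite{DL,AS61}.

Aronszajn and Smith \cite{AS56} built a general theory on this example. An \emph{exceptional class} is a nonempty family \(\fA\) of subsets of \(E\) which is stable under taking subsets and countable unions. A property holds \emph{exc.~\(\fA\)} if the set where it fails belongs to \(\fA\). A \emph{functional completion} of \(\cF\) relative to \(\fA\) is given by a map which assigns to each \(u \in X\) a function \(Tu : E \to \CC\) in such a way that
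\begin{enumerate}[(C1)]
\item \(T(u + \alpha v) = Tu + \alpha Tv\) exc.~\(\fA\), for every \(u, v \in X\) and \(\alpha \in \CC\);
\item \(Tf = f\) exc.~\(\fA\), for every \(f \in \cF\);
\item every sequence \((u_n)\) converging to \(0\) in \(X\) has a subsequence along which \(Tu_n \to 0\) pointwise exc.~\(\fA\);
\item if \(Tu = 0\) exc.~\(\fA\), then \(u = 0\).
\end{enumerate}
In the language of \cite{AS56}, the functions which agree exc.~\(\fA\) with some \(Tu\) form a complete functional space in which \(\cF\) is dense. The completion is \emph{perfect} if \(\fA\) is contained in the exceptional class of every functional completion of \(\cF\).

The classical tool for constructing perfect completions is the majoration property. In its global form, it requires that for every \(f \in \cF\) there exist \(g \in \cF\) with
\begin{equation}
\label{eq:majoration}
\operatorname{Re} g \ge \abs{f} \quad \text{and} \quad \norm{g} \le C \norm{f}.
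\end{equation}
Aronszajn and Smith proved that a class with this property has a perfect completion as soon as it has some functional completion, and that the exceptional sets are then the null sets of a capacity. Perfect completions are the starting point of their theory of Bessel potentials \cite{AS61} and of its \(L^p\) counterpart \cite{AMS}; see also Fuglede's work \cite{Fuglede}. They left open whether the existence of a functional completion always implies the existence of a perfect one; see \cite{AS56} and \cite[Chapter~I]{AS61}. To our knowledge, the question has not been answered since.

We show that the answer is negative, already for a Hilbert norm given by a differential operator with constant coefficients. Let \(\TT = \R/2\pi\Z\).

\begin{theorem}
\label{thm:schrodinger}
The class \(C^\infty(\TT^2)\), with the norm defined by
\[
\norm{u}^2 = \int_{\TT^2} \bigl(\abs{u}^2 + \abs{\ii\partial_t u + \partial_x^2 u}^2\bigr),
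\]
has a functional completion, but it has no perfect functional completion.
\end{theorem}

Thus, no notion of negligible set plays for this norm the role that sets of capacity zero play for Sobolev norms. For the wave operator, both situations occur. As in the Dirichlet problem for the vibrating string \cite{BD}, the outcome depends on an arithmetic condition:

\begin{theorem}
\label{thm:wave}
Let \(c > 0\). The class \(C^\infty(\TT^2)\), with the norm defined by
\[
\norm{u}^2 = \int_{\TT^2} \bigl(\abs{u}^2 + \abs{\partial_t^2 u - c^2 \partial_x^2 u}^2\bigr),
\]
has a functional completion. It has a perfect functional completion if and only if \(c\) is rational.
\end{theorem}

The negative assertions are instances of a result on translation invariant norms. Integrals over \(\TT^N\) are taken with respect to the normalized Lebesgue measure. For \(\xi \in \Z^N\), we write \(\abs{\xi}\) for the largest modulus of its components.

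\begin{theorem}
\label{thm:weights}
Let \(k : \Z^N \to [1,\infty)\) be a function of polynomial growth such that
\begin{enumerate}[(i)]
\item \(k\) is bounded on some infinite subset of \(\Z^N\);
\item there exists \(M > 0\) such that, for every \(d \in \N\), the inequality
\[
\sum_{\abs{w} \le d} \frac{1}{k(\xi + w)^2} \le M
\]
holds for all but finitely many \(\xi \in \Z^N\).
\end{enumerate}
Then the class \(C^\infty(\TT^N)\), with the norm defined by
\begin{equation}
\label{eq:norm}
\norm{u}^2 = \sum_{\xi \in \Z^N} k(\xi)^2 \abs{\widehat{u}(\xi)}^2,
\end{equation}
has a functional completion. Moreover, for each of its functional completions there is another one with a strictly smaller exceptional class.
\end{theorem}

Assumption (i) means that the embedding of \(X\) in \(L^2\) is not compact. Assumption (ii) prevents high frequencies from concentrating on small open sets. Neither can be dropped, as one sees from the \(W^{1,2}\) and \(L^2\) norms.

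The proof starts from the following observation. If an exceptional class cannot be reduced, then each of its sets is covered by level sets \(\set{\abs{g_n} \ge 1}\) with \(g_n \in \cF\), where the norms \(\norm{g_n}\) decay as fast as one wishes. This is an analogue of Borel's property of strong measure zero \cite{Borel}. Under \eqref{eq:majoration}, such coverings are available because a single function can control a whole series of small functions. Under (i) and (ii), we use Riesz products to construct a sequence \((F_j)\) converging to \(0\) in \(X\) such that \(m\) functions never control more than \(2m\) of its terms. A weak compactness argument then shows that no subsequence of \((F_j)\) converges to \(0\) outside a set with this covering property.

The question of Aronszajn and Smith does have a positive answer within a natural family of exceptional classes. Given a family \(\cM\) of probability measures on a measurable space \(E\), let \(\fN(\cM)\) be the class of sets which are \(\mu\)-negligible for every \(\mu \in \cM\).

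\begin{theorem}
\label{thm:measures}
Let \(\cF\) be a normed class of measurable functions on \(E\). Let \(\cM_0\) be the family of all probability measures \(\mu\) such that convergence in \(\cF\) implies convergence in \(\mu\)-measure. If \(\cF\) has a functional completion relative to \(\fN(\cM)\) for some family \(\cM\), then \(\fN(\cM_0) \subset \fN(\cM)\) and \(\cF\) has a functional completion relative to \(\fN(\cM_0)\).
\end{theorem}

Here is the plan of the paper. Section~\ref{sec:refinement} explains how to reduce the exceptional class of a functional completion. Section~\ref{sec:concentration} derives a semicontinuity property from assumption~(ii), and Section~\ref{sec:sequence} contains the construction of the sequence \((F_j)\). These ingredients are combined in Section~\ref{sec:weights} to prove Theorem~\ref{thm:weights}. In Section~\ref{sec:operators}, we deduce Theorems~\ref{thm:schrodinger} and~\ref{thm:wave} and give an example on a planar domain. Theorem~\ref{thm:measures} is proved in Section~\ref{sec:measures}. Throughout, \(\N = \set{1,2,\dots}\).

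\section{Refinement of exceptional classes}
\label{sec:refinement}

In this section, \(\cF\) is an arbitrary normed class on a set \(E\). We say that an exceptional class \(\fB\) \emph{has a rate} if there exist positive numbers \(\delta_n\) such that
\[
\set[\big]{x \in E : \text{\(\abs{g_n(x)} \ge 1\) for infinitely many \(n\)}} \in \fB
\]
whenever \(g_n \in \cF\) and \(\norm{g_n} \le \delta_n\) for every \(n \in \N\). These classes are a variant of the null sets of the capacities constructed in \cite{AS56}, and the arguments of this section are close to those of that paper.

\begin{proposition}
\label{prop:refinement}
Let \(T\) be a functional completion of \(\cF\) relative to \(\fA\), and let \(\fB\) be an exceptional class which has a rate. Then
\begin{enumerate}[(a)]
\item \(\cF\) has a functional completion relative to \(\fA \cap \fB\);
\item if \(\fA \subset \fB\), there exist positive numbers \(\eta_j\) such that \(Tu_j \to 0\) exc.~\(\fB\) whenever \(u_j \in X\) and \(\norm{u_j} \le \eta_j\) for every \(j \in \N\).
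\end{enumerate}
\end{proposition}

We first represent the elements of \(X\) outside sets of \(\fB\).

\begin{lemma}
\label{lem:rate}
If \(\fB\) has a rate, then there exists a map \(S\) satisfying \textup{(C1)--(C3)} relative to \(\fB\). Moreover, there exist positive numbers \(\eta_j\) such that \(Su_j \to 0\) exc.~\(\fB\) whenever \(\norm{u_j} \le \eta_j\) for every \(j \in \N\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
If \(h_n \in \cF\) and \(\norm{h_n} \le 2^{-n}\delta_n\), then \(\sum_n \abs{h_n} < \infty\) exc.~\(\fB\). Hence, every Cauchy sequence in \(\cF\) has a subsequence which converges pointwise exc.~\(\fB\). For the same reason, every sequence converging to \(0\) in \(\cF\) has a subsequence which converges to \(0\) exc.~\(\fB\).

Given \(u \in X\), choose a sequence in \(\cF\) which converges to \(u\) in norm and converges pointwise exc.~\(\fB\). Define \(Su\) as the pointwise limit where it exists, and as \(0\) elsewhere. Two such sequences have the same limit exc.~\(\fB\), since their difference converges to \(0\) in \(\cF\). This gives (C1) and (C2).

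Take a bijection \(\pi : \N^2 \to \N\), and set
\[
\gamma_{j,l} = 2^{-j-l} \delta_{\pi(j,l)} \quad \text{and} \quad \eta_j = \gamma_{j,1}/2.
\]
Assume that \(\norm{u_j} \le \eta_j\) for every \(j\). Let \(f_{j,0} = 0\), and extract from the sequence defining \(Su_j\) a subsequence \((f_{j,l})_{l \in \N}\) such that
\[
\norm{u_j - f_{j,l}} \le \tfrac{1}{2} \min\set{\gamma_{j,l}, \gamma_{j,l+1}}.
\]
The functions \(g_{\pi(j,l)} = 2^{j+l}(f_{j,l} - f_{j,l-1})\) satisfy \(\norm{g_n} \le \delta_n\). Thus, for \(x\) outside a set of \(\fB\), only finitely many \(\abs{g_n(x)}\) are at least \(1\), and \(Su_j(x) = \lim_l f_{j,l}(x)\) for every \(j\). At such a point, we have for every large \(j\)
\[
\abs{Su_j(x)} \le \sum_{l=1}^\infty 2^{-j-l} = 2^{-j}.
\]
This proves the last assertion, which implies (C3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refinement}]
Let \(S\) be given by Lemma~\ref{lem:rate} and let \(u \in X\). By two successive extractions, we find a sequence in \(\cF\) which converges to \(u\) in norm, to \(Tu\) exc.~\(\fA\), and to \(Su\) exc.~\(\fB\). Let \(T'u\) be its pointwise limit where it exists, and \(0\) elsewhere. Then
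\[
T'u = Tu \quad \text{exc.~\(\fA\)} \qquad \text{and} \qquad T'u = Su \quad \text{exc.~\(\fB\)}.
\]
The set where an identity in (C1) or (C2) fails for \(T'\) therefore belongs to both \(\fA\) and \(\fB\). The same is true for (C3), after two successive extractions. Property (C4) for \(T'\) follows from (C4) for \(T\). This proves~(a). If \(\fA \subset \fB\), then \(Tu = Su\) exc.~\(\fB\), and (b) follows from Lemma~\ref{lem:rate}.
\end{proof}

We shall apply Proposition~\ref{prop:refinement} to the following classes.

\begin{proposition}
\label{prop:covering}
For every sequence \((\varepsilon_n)\) of positive numbers, there exists an exceptional class \(\fB\) which has a rate and such that every \(B \in \fB\) satisfies
\[
B \subset \bigcup_{n \in \N} \set{\abs{g_n} \ge 1}
\]
for some functions \(g_n \in \cF\) with \(\norm{g_n} \le \varepsilon_n\).
\end{proposition}

\begin{proof}
Set \(\delta_l = \min\set{\varepsilon_n : n \le l^2}\). Let \(\fB\) consist of the subsets of all sets of the form
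\[
\bigcup_{j \in \N} \set[\big]{x \in E : \text{\(\abs{h_{j,l}(x)} \ge 1\) for infinitely many \(l\)}},
\]
where \(h_{j,l} \in \cF\) and \(\norm{h_{j,l}} \le \delta_l\). This is an exceptional class with rate \((\delta_l)\). The set above is covered by the sets \(\set{\abs{h_{j,l}} \ge 1}\) with \(j \le l\). It remains to enumerate these pairs by \(n = l(l-1)/2 + j\) and to observe that \(n \le l^2\).
\end{proof}

\section{Nonconcentration of high frequencies}
\label{sec:concentration}

In Sections~\ref{sec:concentration}--\ref{sec:weights}, the weight \(k\) satisfies the assumptions of Theorem~\ref{thm:weights}. The completion \(X\) is the separable Hilbert space of all \(u \in L^2(\TT^N)\) for which \eqref{eq:norm} is finite, and \(\norm{u}_{L^2} \le \norm{u}\). We equip \(X^m\) and \(\CC^m\) with their Hilbert norms. For \(G \in X^m\) and \(z \in \CC^m\), set
\begin{equation}
\label{eq:Theta}
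\Theta(G,z) = \essinf_{\TT^N} \abs{G - z}^2 - 2M \norm{G}^2.
\end{equation}
This functional is weakly upper semicontinuous:

\begin{proposition}
\label{prop:semicontinuity}
If \((G_n)\) converges weakly to \(G\) in \(X^m\) and \((z_n)\) converges to \(z\) in \(\CC^m\), then
\[
\limsup_{n \to \infty} \Theta(G_n,z_n) \le \Theta(G,z).
\]
\end{proposition}

We write \(e_\xi(x) = \mathrm{e}^{\ii \xi \cdot x}\), and \(P_r\) denotes the Fourier projection onto the frequencies \(\abs{\xi} \le r\). A function \(\varphi\) has \emph{degree at most \(r\)} if \(P_r\varphi = \varphi\). A \emph{density} is a nonnegative trigonometric polynomial with integral \(1\). An example is the Fej\'er kernel
\[
K_b = \abs{D_b}^2, \quad \text{where} \quad D_b = (2b+1)^{-N/2} \sum_{\abs{w} \le b} e_w.
\]
It has degree at most \(2b\), its Fourier coefficients lie in \([0,1]\), and \(\widehat{K_b}(w) \to 1\) as \(b \to \infty\) for every \(w\).

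Proposition~\ref{prop:semicontinuity} rests on the following estimate, whose constant is independent of the density.

\begin{lemma}
\label{lem:nonconcentration}
For every \(d \in \N\), there exists an integer \(r \ge d\) such that
\[
\int_{\TT^N} \varphi \abs{u}^2 \le 2M \norm{u}^2
\]
for every density \(\varphi\) of degree at most \(d\) and every \(u \in X\) with \(P_r u = 0\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:nonconcentration}]
Since \(\abs{\widehat{\varphi}} \le 1\), we may choose \(b\), independently of \(\varphi\), such that
\begin{equation}
\label{eq:fejer}
\norm{\varphi - K_b * \varphi}_{L^\infty} \le \sum_{\abs{w} \le d} \bigl(1 - \widehat{K_b}(w)\bigr) \le M.
\end{equation}
By assumption (ii), there exists \(r \ge d\) such that \(\sum_{\abs{w} \le b} k(\xi - w)^{-2} \le M\) whenever \(\abs{\xi} > r - b\). Let \(P_r u = 0\) and \(y \in \TT^N\). Applying Parseval's identity to \(D_b(\cdot - y)u\) and then the Cauchy--Schwarz inequality, we get
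\[
\begin{split}
\int_{\TT^N} K_b(x-y) \abs{u(x)}^2 \dd x
&= \frac{1}{(2b+1)^N} \sum_{\abs{\xi} > r - b} \, \abs[\bigg]{\sum_{\abs{w} \le b} e_{-w}(y) \widehat{u}(\xi - w)}^2 \\
&\le \frac{M}{(2b+1)^N} \sum_{\xi \in \Z^N} \sum_{\abs{w} \le b} k(\xi - w)^2 \abs{\widehat{u}(\xi - w)}^2
= M \norm{u}^2.
\end{split}
\]
Integration against \(\varphi(y)\) yields \(\int (K_b * \varphi) \abs{u}^2 \le M\norm{u}^2\), and we conclude using \eqref{eq:fejer}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semicontinuity}]
We split the squared norms as in the Hilbert space case of the Brezis--Lieb lemma \cite{BL}. Let \(H_n = G_n - G\) and fix a density \(\varphi\). Since \((H_n)\) converges weakly to \(0\) in \(X^m\), and hence in \(L^2\),
\[
\essinf_{\TT^N} \abs{G_n - z_n}^2 \le \int_{\TT^N} \varphi \abs{G_n - z_n}^2 = \int_{\TT^N} \varphi \abs{G - z}^2 + \int_{\TT^N} \varphi \abs{H_n}^2 + o(1).
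\]
For every \(r\), the sequence \((P_r H_n)\) converges uniformly to \(0\). Lemma~\ref{lem:nonconcentration}, applied to the components of \(H_n - P_r H_n\), thus gives
\[
\int_{\TT^N} \varphi \abs{H_n}^2 \le 2M \norm{H_n}^2 + o(1) = 2M \bigl(\norm{G_n}^2 - \norm{G}^2\bigr) + o(1).
\]
Therefore,
\[
\limsup_{n \to \infty} \Theta(G_n,z_n) \le \int_{\TT^N} \varphi \abs{G - z}^2 - 2M \norm{G}^2.
\]
The Fej\'er means of \(\abs{G - z}^2\) converge to this function in \(L^1\). Hence, the infimum of the last integral over all densities \(\varphi\) is \(\essinf \abs{G - z}^2\).
\end{proof}

\section{Construction of a sequence without majorants}
\label{sec:sequence}

The next statement expresses a strong failure of the majoration property.

\begin{proposition}
\label{prop:sequence}
There exists a sequence \((F_j)\) in \(X\) with \(\sum_j \norm{F_j}^2 < \infty\) and the following property. If \(G \in X^m\), if \(O \subset \CC^m\) is open, and if \(\set{G \in O}\) has positive measure, then the set
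\[
\set{G \in O} \cap \set{\abs{F_j} > 2}
\]
has positive measure for all but at most \(2m\) indices \(j\).
\end{proposition}

The functions \(F_j\) will be lacunary series, and we begin by choosing their frequencies. For \(\xi, w \in \Z^N\), let
\[
\kappa_\xi(w) = k(w + \xi)^{-2} + k(w - \xi)^{-2}.
\]
By assumption (i) and a diagonal argument, there is a sequence \((\xi_\nu)\) of distinct frequencies on which \(k\) is bounded and such that \((\kappa_{\xi_\nu})\) converges pointwise to some function \(\kappa\). By assumption (ii), we have \(\sum_w \kappa(w) \le 2M\). Take increasing sequences \((a_n)\) and \((b_n)\) in \(\N\) such that
\begin{equation}
\label{eq:ab}
\sum_{\abs{w} > a_n} \kappa(w) < 4^{-n}
\qquad \text{and} \qquad
\max_{\abs{w} \le a_n} \bigl(2 - 2\widehat{K_{b_n}}(w)\bigr) \le 4^{-n}.
\end{equation}

Starting from \(\lambda_0 = 0\), we define \(d_l\), \(r_l\) and \(\lambda_l\) by induction on \(l \in \N\). Set
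\begin{equation}
\label{eq:d}
d_l = \max\set{a_l, 4b_l, 4\abs{\lambda_{l-1}}},
\end{equation}
and let \(r_l \ge d_l\) be given by Lemma~\ref{lem:nonconcentration} with \(d = d_l\). Then take \(\lambda_l = \xi_\nu\), where \(\nu\) is so large that \(\abs{\lambda_l} > 4 r_l\) and
\begin{equation}
\label{eq:lambda}
\sum_{\abs{w} \le d_l} \kappa_{\lambda_l}(w) \le 2M,
\qquad
\sum_{a_n < \abs{w} \le d_l} \kappa_{\lambda_l}(w) \le 4^{-n} \quad \text{for every \(n \le l\)}.
\end{equation}

Given \(n \in \N\), \(y \in \TT^N\) and \(s = (s_n,\dots,s_{2n-1}) \in [-1,1]^n\), we consider the Riesz product localized near \(y\),
\[
R_{n,y,s}(x) = K_{b_n}(x - y) \prod_{l=n}^{2n-1} \bigl(1 + s_l c_l(x)\bigr), \quad \text{where} \quad c_l(x) = \cos(\lambda_l \cdot x).
\]
We also define linear operators on \(X\) by
\[
B_l u = P_{d_l}(c_l u).
\]
With respect to \(R_{n,y,s}\), an element of \(X\) is almost constant, and its value is an affine function of \(s\):

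\begin{lemma}
\label{lem:riesz}
Each \(R_{n,y,s}\) is a density. Let \(u\) be a finite Borel representative of an element of \(X\). Then there exists a sequence \((\rho_n)\) of nonnegative functions converging to \(0\) in \(L^2(\TT^N)\) such that, for every \(n\), \(y\) and \(s\),
\[
\int_{\TT^N} R_{n,y,s} \, \abs[\bigg]{u - u(y) - \sum_{l=n}^{2n-1} s_l B_l u(y)}^2 \le \rho_n(y)^2.
\]
\end{lemma}

The proof adapts the classical orthogonality of centered lacunary exponentials with respect to a Riesz product; see \cite[Chapter~V]{Zygmund} and \cite{Peyriere}.

\begin{proof}[Proof of Lemma~\ref{lem:riesz}]
Fix \(n\), \(y\) and \(s\). Let \(R_n = K_{b_n}(\cdot - y)\) and \(R_{l+1} = R_l (1 + s_l c_l)\) for \(n \le l < 2n\), so that \(R = R_{2n}\) is the function \(R_{n,y,s}\). By \eqref{eq:d} and induction, \(R_l\) has degree at most \(d_l/2\).

If \(\psi\) has degree at most \(2r_l\), then for every \(l \le l' < 2n\) the degree of \(R_{l'}\psi\) is less than \(\abs{\lambda_{l'}}\), whence \(\int R_{l'} \psi c_{l'} = 0\). Thus,
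\begin{equation}
\label{eq:reduction}
\int_{\TT^N} R \psi = \int_{\TT^N} R_l \psi \quad \text{if \(\psi\) has degree at most \(2r_l\)}.
\end{equation}
Taking \(\psi = 1\), we see that all the functions \(R_l\) are densities. We write \(\norm{v}_R = (\int R\abs{v}^2)^{1/2}\).

For \(n \le l < 2n\), set
\[
u_l = P_{r_{l+1}} u - P_{r_l} u \quad \text{and} \quad v_l = u_l - s_l B_l u.
\]
We shall estimate separately the four terms in the decomposition
\begin{multline}
\label{eq:decomposition}
u - u(y) - \sum_{l=n}^{2n-1} s_l B_l u(y) \\
= \sum_{l=n}^{2n-1} v_l + \sum_{l=n}^{2n-1} s_l \bigl(B_l u - B_l u(y)\bigr) + (u - P_{r_{2n}} u) + \bigl(P_{r_n} u - u(y)\bigr).
\end{multline}

For \(\abs{w} \le d_l\), the Fourier coefficient of \(B_l u\) at \(w\) is
\[
\tfrac{1}{2}\bigl(\widehat{u}(w - \lambda_l) + \widehat{u}(w + \lambda_l)\bigr).
\]
The frequencies \(w \pm \lambda_l\) are distinct and their norms lie in \((r_l, r_{l+1}]\). Hence, \(B_l u = B_l u_l\). By the Cauchy--Schwarz inequality and \eqref{eq:lambda}, we also have
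\begin{equation}
\label{eq:coefficients}
\sum_{w \in \Z^N} \abs{\widehat{B_l u}(w)} \le \sqrt{M} \norm{u_l}
\quad \text{and} \quad
\sum_{\abs{w} > a_n} \abs{\widehat{B_l u}(w)} \le 2^{-n-1} \norm{u_l}.
\end{equation}

\emph{First term.} By \eqref{eq:reduction} and the choice of \(r_l\),
\[
\norm{u_l}_R^2 = \int_{\TT^N} R_{l+1} \abs{u_l}^2 \le 2 \int_{\TT^N} R_l \abs{u_l}^2 \le 4M \norm{u_l}^2.
\]
In view of \eqref{eq:coefficients}, this gives \(\norm{v_l}_R \le 3\sqrt{M} \norm{u_l}\).

If \(n \le l' \le l - 2\), then \(v_{l'}\) has degree at most \(r_{l-1} \le d_l/2\), and so \(\psi = R_l \overline{v_{l'}}\) has degree at most \(d_l\). Using \eqref{eq:reduction} with the index \(l+1\), we find
\[
\begin{split}
\int_{\TT^N} R v_l \overline{v_{l'}}
&= \int_{\TT^N} \psi (1 + s_l c_l)(u_l - s_l B_l u) \\
&= \int_{\TT^N} \psi u_l + s_l \int_{\TT^N} \psi (c_l u_l - B_l u_l) - s_l^2 \int_{\TT^N} c_l \psi B_l u = 0.
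\end{split}
\]
Indeed, \(P_{d_l}\) annihilates both \(u_l\) and \(c_l u_l - B_l u_l\), while \(\psi B_l u\) has degree at most \(2d_l < \abs{\lambda_l}\). Separating even and odd indices, we obtain
\[
\norm[\bigg]{\sum_{l=n}^{2n-1} v_l}_R^2 \le 2 \sum_{l=n}^{2n-1} \norm{v_l}_R^2 \le 18 M \norm{u - P_{r_n} u}^2.
\]

\emph{Second term.} If \(\abs{w} \le a_n\), then by \eqref{eq:reduction} and \eqref{eq:ab},
\[
\norm{e_w - e_w(y)}_R^2 = \int_{\TT^N} K_{b_n} \abs{e_w - 1}^2 = 2 - 2\widehat{K_{b_n}}(w) \le 4^{-n}.
\]
For the other frequencies, \(\norm{e_w - e_w(y)}_R \le 2\). It follows from \eqref{eq:coefficients} that
\[
\sum_{l=n}^{2n-1} \norm{B_l u - B_l u(y)}_R \le n 2^{-n} (\sqrt{M} + 1) \norm{u}.
\]

\emph{Third term.} Since \(R\) has degree at most \(d_{2n}\), the choice of \(r_{2n}\) gives
\[
\norm{u - P_{r_{2n}} u}_R^2 \le 2M \norm{u - P_{r_{2n}} u}^2 \le 2M \norm{u - P_{r_n} u}^2.
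\]

\emph{Fourth term.} By \eqref{eq:reduction}, the quantity \(\norm{P_{r_n} u - u(y)}_R\) is independent of \(s\) and equals
\[
h_n(y) = \biggl(\int_{\TT^N} K_{b_n}(x-y) \abs{P_{r_n} u(x) - u(y)}^2 \dd x\biggr)^{1/2}.
\]
By the triangle inequality and Parseval's identity,
\[
\norm{h_n}_{L^2} \le \norm{P_{r_n} u - u}_{L^2} + \biggl(\sum_{w \in \Z^N} \bigl(2 - 2\widehat{K_{b_n}}(w)\bigr) \abs{\widehat{u}(w)}^2\biggr)^{1/2},
\]
and the right-hand side converges to \(0\).

Inserting these four estimates in \eqref{eq:decomposition}, we get the conclusion with
\[
\rho_n = h_n + 6\sqrt{M} \norm{u - P_{r_n} u} + n 2^{-n} (\sqrt{M} + 1) \norm{u}. \qedhere
\]
\end{proof}

We now choose \(s\) so that the value of some \(F_j\) moves while the value of \(G\) does not.

\begin{proof}[Proof of Proposition~\ref{prop:sequence}]
Let \(I_j \subset \N\) be the set of odd multiples of \(2^{j-1}\), and define
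\[
F_j = \sum_{l \in I_j} l^{-2/3} e_{\lambda_l}.
\]
The sets \(I_j\) are disjoint and the sequence \((k(\lambda_l))\) is bounded, so \(\sum_j \norm{F_j}^2 < \infty\). The function \(B_l F_j\) is the constant \(l^{-2/3}/2\) if \(l \in I_j\), and it vanishes otherwise. Since \(I_j\) is an arithmetic progression, we have for every \(j\)
\[
\sigma_{j,n} := \frac{1}{2} \sum_{l \in I_j \cap [n,2n)} l^{-2/3} \longrightarrow \infty \quad \text{as \(n \to \infty\)}.
\]

Let \(G\) and \(O\) be as in the statement, and let \(J \subset \N\) have \(2m+1\) elements. It suffices to show that the conclusion holds for one index in \(J\). Fix finite Borel representatives of the components of \(G\) and of the functions \(F_j\) with \(j \in J\). Let \(\rho_n\) be the sum of the corresponding \(3m+1\) functions given by Lemma~\ref{lem:riesz}.

A subsequence of \((\rho_n)\) converges to \(0\) almost everywhere. We may thus fix a point \(y\) such that \(G(y) \in O\) and \(\liminf_n \rho_n(y) = 0\). Take \(0 < \delta \le 1\) such that \(O\) contains the open ball of center \(G(y)\) and radius \(\delta\). Then take \(n\) such that
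\[
\rho_n(y) < \delta \quad \text{and} \quad \sigma_{j,n} \ge 3 \quad \text{for every \(j \in J\)}.
\]

Given \(\gamma \in \R^J\) and \(n \le l < 2n\), set \(s_l = \gamma_j/\sigma_{j,n}\) if \(l \in I_j\) for some \(j \in J\), and \(s_l = 0\) otherwise. Then
\[
\sum_{l=n}^{2n-1} s_l B_l F_j(y) = \gamma_j \quad \text{for every \(j \in J\)}.
\]
The condition
\[
\sum_{l=n}^{2n-1} s_l B_l G(y) = 0
\]
is a homogeneous system of \(2m\) real linear equations in the \(2m+1\) unknowns \(\gamma_j\). It therefore has a solution whose largest component in absolute value, say \(\gamma_j\), satisfies \(\abs{\gamma_j} = 3\). In particular, \(s \in [-1,1]^n\). Changing \(\gamma\) into \(-\gamma\) if necessary, we may assume that \(\abs{F_j(y) + \gamma_j} \ge 3\). By Lemma~\ref{lem:riesz},
\[
\int_{\TT^N} R_{n,y,s} \bigl(\abs{G - G(y)}^2 + \abs{F_j - F_j(y) - \gamma_j}^2\bigr) \le \rho_n(y)^2 < \delta^2.
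\]
Since \(R_{n,y,s}\) is a density, the function in parentheses is less than \(\delta^2\) on a set of positive measure. On this set, \(G \in O\) and \(\abs{F_j} > 2\).
\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}
\label{sec:weights}

We first show that the set where a subsequence of \((F_j)\) fails to converge to \(0\) cannot be covered by level sets of sufficiently small functions. Since the \(F_j\) are not defined everywhere, the statement involves smooth approximations. The point is that the numbers \(\varepsilon_n\) are chosen before the functions \(g_n\).

\begin{proposition}
\label{prop:escape}
Let \((F_j)\) be given by Proposition~\ref{prop:sequence}, let \(J \subset \N\) be infinite, and let \(\omega \subset \TT^N\) be open and nonempty. There exist positive numbers \(\varepsilon_n\) and disjoint finite sets \(J_n \subset J\) with the following property. If \(g_n, f_j \in C^\infty(\TT^N)\) satisfy
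\[
\norm{g_n} \le \varepsilon_n \quad \text{and} \quad \norm{f_j - F_j} \le \varepsilon_n \qquad \text{for every \(n \in \N\) and \(j \in J_n\)},
\]
then there exist \(x \in \omega\) and indices \(j_n \in J_n\) such that
\[
\abs{g_n(x)} < 1 < \abs{f_{j_n}(x)} \quad \text{for every \(n \in \N\)}.
\]
\end{proposition}

\begin{proof}
After removing finitely many elements from \(J\), we have
\begin{equation}
\label{eq:smallF}
\sum_{j \in J} \norm{F_j}^2 \le \frac{1}{40M}.
\end{equation}
Take \(g_0 \in C^\infty(\TT^N)\) which vanishes at some point and equals \(1\) outside \(\omega\), and set
\[
\theta = \frac{1}{4} - 2M \norm{g_0}^2.
\]
The functional \eqref{eq:Theta} satisfies \(\Theta < \theta\) on the set \(\cK_0 = \set{(g_0,0)}\).

We construct by induction disjoint finite sets \(J_n \subset J\), numbers \(\varepsilon_n > 0\) with
\begin{equation}
\label{eq:smallEpsilon}
\varepsilon_n^2 \le \frac{2^{-n}}{40M},
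\end{equation}
and weakly compact sets \(\cK_n \subset X^{2n+1} \times \CC^{2n+1}\) such that
\begin{enumerate}[(a)]
\item \(\Theta < \theta\) on \(\cK_n\);
\item for every \((G,z) \in \cK_{n-1}\), there exist \(j \in J_n\) and \(\alpha \in \CC\) with \(\abs{\alpha} \ge 2\) such that
\[
\bigl((G,f,g),(z,\alpha,0)\bigr) \in \cK_n \quad \text{whenever \(\norm{f - F_j} \le \varepsilon_n\) and \(\norm{g} \le \varepsilon_n\)}.
\]
\end{enumerate}

Assume that the construction has been carried out up to \(n-1\), and let \(p = (G,z) \in \cK_{n-1}\). Since \(\Theta(G,z) < \theta\), there is a number \(\beta\) with
\[
\essinf_{\TT^N} \abs{G - z}^2 < \beta < \theta + 2M\norm{G}^2.
\]
Proposition~\ref{prop:sequence} provides an index \(j = j(p)\) in \(J \setminus (J_1 \cup \dots \cup J_{n-1})\) for which the set
\[
\set{\abs{G - z}^2 < \beta} \cap \set{\abs{F_j} > 2}
\]
has positive measure. Let \(\alpha = \alpha(p)\) belong to the essential range of \(F_j\) on this set. Then \(\abs{\alpha} \ge 2\) and
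\[
\Theta\bigl((G,F_j,0),(z,\alpha,0)\bigr) \le \beta - 2M\norm{G}^2 < \theta.
\]

The weak topology of \(\cK_{n-1}\) is metrizable because \(X\) is separable. By Proposition~\ref{prop:semicontinuity}, there thus exist \(\varepsilon(p) > 0\) and a closed neighborhood \(\cV(p)\) of \(p\) in \(\cK_{n-1}\), for this topology, such that \(\Theta < \theta\) on the set
\[
\cL(p) = \set[\Big]{\bigl((G',f,g),(z',\alpha,0)\bigr) : (G',z') \in \cV(p), \ \norm{f - F_j} \le \varepsilon(p), \ \norm{g} \le \varepsilon(p)}.
\]
This set is weakly compact. Cover \(\cK_{n-1}\) by finitely many neighborhoods \(\cV(p_1), \dots, \cV(p_L)\), and define
\[
\cK_n = \cL(p_1) \cup \dots \cup \cL(p_L) \quad \text{and} \quad J_n = \set{j(p_1), \dots, j(p_L)}.
\]
Any positive number \(\varepsilon_n \le \min\set{\varepsilon(p_1), \dots, \varepsilon(p_L)}\) satisfying \eqref{eq:smallEpsilon} completes the induction.

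Now let \(g_n\) and \(f_j\) be as in the statement. Using (b) repeatedly, we find indices \(j_n \in J_n\) and numbers \(\alpha_n\) with \(\abs{\alpha_n} \ge 2\) such that \((G_n,z_n) \in \cK_n\) for every \(n\), where
\[
G_n = (g_0, f_{j_1}, g_1, \dots, f_{j_n}, g_n) \quad \text{and} \quad z_n = (0, \alpha_1, 0, \dots, \alpha_n, 0).
\]
By \eqref{eq:smallF} and \eqref{eq:smallEpsilon},
\[
\norm{G_n}^2 - \norm{g_0}^2 \le 2 \sum_{j \in J} \norm{F_j}^2 + 3 \sum_{l \in \N} \varepsilon_l^2 \le \frac{1}{8M}.
\]
Hence, (a) gives \(\essinf \abs{G_n - z_n}^2 < 1/2\). As \(G_n\) is continuous, the sets
\[
\set[\big]{\abs{G_n - z_n}^2 \le 1/2}
\]
are compact and nonempty. They decrease with \(n\), so they have a common point \(x\). We get \(\abs{g_n(x)} < 1\) for every \(n \ge 0\), which implies in particular that \(x \in \omega\). We also get \(\abs{f_{j_n}(x)} > \abs{\alpha_n} - 1 \ge 1\) for every \(n \in \N\).
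\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Since \(X\) is continuously embedded in \(L^2(\TT^N)\), any choice of representatives defines a functional completion relative to the sets of Lebesgue measure zero.

Let \(T\) be an arbitrary functional completion, with exceptional class \(\fA\). The sequence \((F_j)\) converges to \(0\) in \(X\). By (C3), there is an infinite set \(J \subset \N\) along which \(TF_j \to 0\) exc.~\(\fA\). Let \(\varepsilon_n\) and \(J_n\) be given by Proposition~\ref{prop:escape} with \(\omega = \TT^N\), and let \(\fB\) be the class associated with \((\varepsilon_n)\) in Proposition~\ref{prop:covering}. By Proposition~\ref{prop:refinement}(a), there is a functional completion relative to \(\fA \cap \fB\). We have to prove that \(\fA \cap \fB \ne \fA\).

Suppose on the contrary that \(\fA \subset \fB\), and let \((\eta_j)\) be given by Proposition~\ref{prop:refinement}(b). For every \(n \in \N\) and \(j \in J_n\), choose \(f_j \in C^\infty(\TT^N)\) with
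\[
\norm{f_j - F_j} \le \min\set{\varepsilon_n, \eta_j}.
\]
We apply Proposition~\ref{prop:refinement}(b) with \(u_j = f_j - F_j\) for \(j \in J' = \bigcup_n J_n\), and \(u_j = 0\) otherwise. Since \(f_j = TF_j + Tu_j\) exc.~\(\fA\) for every \(j \in J'\), there exists \(B \in \fB\) such that
\begin{equation}
\label{eq:convergence}
f_j(x) \to 0 \quad \text{along \(J'\), for every \(x \notin B\)}.
\end{equation}
By the choice of \(\fB\), we have \(B \subset \bigcup_n \set{\abs{g_n} \ge 1}\) for some smooth functions \(g_n\) with \(\norm{g_n} \le \varepsilon_n\). The point \(x\) given by Proposition~\ref{prop:escape} lies outside \(B\), and \(\abs{f_j(x)} > 1\) for infinitely many \(j \in J'\). This contradicts \eqref{eq:convergence}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:schrodinger} and~\ref{thm:wave}}
\label{sec:operators}

In this section, \((\tau,\xi) \in \Z^2\) denotes the frequency dual to \((t,x) \in \TT^2\). Both norms have the form \eqref{eq:norm} with \(k \ge 1\), so both classes have a functional completion relative to the Lebesgue null sets.

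To check assumption (ii), we fix \(d \in \N\) and call a frequency \emph{resonant} if \(k \le 2d+1\) there. The sum in (ii) runs over a square of \((2d+1)^2\) frequencies. Those which are not resonant contribute at most \(1\) in total.

\begin{proof}[Proof of Theorem~\ref{thm:schrodinger}]
The weight is given by
\[
k(\tau,\xi)^2 = 1 + (\tau + \xi^2)^2.
\]
It equals \(1\) on the parabola \(\tau = -\xi^2\), so (i) holds.

Suppose that one of the squares in (ii) contains two resonant frequencies \((\tau,\xi)\) and \((\tau',\xi')\) with \(\xi \ne \xi'\). Then
\[
\abs{\xi + \xi'} \le \abs{\xi^2 - \xi'^2} \le 2(2d+1) + \abs{\tau - \tau'} \le 6d + 2.
\]
Since \(\abs{\xi - \xi'} \le 2d\), this bounds \(\xi\), and then \(\tau\), in terms of \(d\). Hence, in all but finitely many squares, the resonant frequencies have the same second coordinate. Assumption (ii) follows with
\[
M = 1 + \sum_{l \in \Z} \frac{1}{1 + l^2},
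\]
and Theorem~\ref{thm:weights} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
We now have
\[
k^2 = 1 + (\ell_+ \ell_-)^2, \quad \text{where} \quad \ell_\pm(\tau,\xi) = \tau \pm c\xi.
\]

Assume that \(c\) is irrational. By Dirichlet's approximation theorem, there are infinitely many frequencies with \(\xi \ge 1\) and \(\abs{\tau - c\xi} \le 1/\xi\). They satisfy \(\abs{\ell_+\ell_-} \le 2c + 1\), so (i) holds.

Let \(w \in \Z^2 \setminus \set{0}\), and note that \(\ell_\pm(w) \ne 0\). Any sequence \((\zeta_n)\) of distinct resonant frequencies has a subsequence along which one of the numbers \(\abs{\ell_\pm(\zeta_n)}\) tends to infinity. The other one then tends to \(0\), and so \(k(\zeta_n + w) \to \infty\) along this subsequence. Thus, there are only finitely many \(\zeta\) for which \(\zeta\) and \(\zeta + w\) are both resonant. It follows that all but finitely many squares contain at most one resonant frequency. Assumption (ii) holds with \(M = 2\), and by Theorem~\ref{thm:weights} there is no perfect completion.

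Assume now that \(c = p/q\), where \(p, q \in \N\) are coprime. The maps \(\pi_\pm : \TT^2 \to \TT\) defined by \(\pi_\pm(t,x) = qx \pm pt\) preserve the measure. The frequencies with \(\ell_+\ell_- = 0\) are the integer multiples of \((\pm p, q)\). Any other frequency is determined by the pair of nonzero integers \((q\ell_+, q\ell_-)\), whence
\[
\sum_{\ell_+\ell_- \ne 0} \frac{1}{k^2} \le q^4 \biggl(\sum_{l \ne 0} \frac{1}{l^2}\biggr)^2 < \infty.
\]
Splitting the Fourier series accordingly, we obtain a linear decomposition of \(u \in X\),
\begin{equation}
\label{eq:dAlembert}
u = u_+ \circ \pi_+ + u_- \circ \pi_- + v,
\end{equation}
in which \(v\) is continuous and
\[
\norm{u_+}_{L^2(\TT)} + \norm{u_-}_{L^2(\TT)} + \norm{v}_{L^\infty(\TT^2)} \le C\norm{u}.
\]
If \(u\) is smooth, then so are the three terms.

Let \(\fA_0\) be the class of all subsets of the sets \(\pi_+^{-1}(Z) \cup \pi_-^{-1}(Z)\), where \(Z \subset \TT\) has measure zero. Choosing representatives of \(u_+\) and \(u_-\) in \eqref{eq:dAlembert}, we get a map satisfying (C1)--(C3) relative to \(\fA_0\). It also satisfies (C4), since the sets of \(\fA_0\) have measure zero.

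It remains to prove that \(\fA_0\) is contained in the exceptional class \(\fA\) of any functional completion. Given a set \(Z \subset \TT\) of measure zero, take open sets \(U_l \supset Z\) of measure at most \(4^{-l}\). The function \(h = \sum_l \chi_{U_l}\) belongs to \(L^2(\TT)\) and is infinite on \(Z\). Each \(\chi_{U_l}\) is the pointwise limit of a nondecreasing sequence of nonnegative smooth functions. Hence, so is \(h\); call such a sequence \((h_n)\). Since
\[
\norm{(h_n - h_l) \circ \pi_\pm} = \norm{h_n - h_l}_{L^2(\TT)},
\]
the sequences \((h_n \circ \pi_\pm)\) converge in \(X\). By (C1)--(C3), each has a subsequence with a finite limit exc.~\(\fA\). They tend to infinity on \(\pi_\pm^{-1}(Z)\), so these two sets belong to \(\fA\).
\end{proof}

The freedom in the choice of \(\omega\) in Proposition~\ref{prop:escape} yields an example in the Euclidean plane.

\begin{corollary}
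Let \(\Omega \subset \R^2\) be the annulus \(\set{1 < r < 2}\), in polar coordinates \((r,\vartheta)\). The class \(C_c^\infty(\Omega)\), with the norm defined by
\[
\norm{u}^2 = \int_\Omega \bigl(\abs{u}^2 + \abs{\ii\partial_r u + \partial_\vartheta^2 u}^2\bigr),
\]
has a functional completion, but it has no perfect functional completion.
\end{corollary}

\begin{proof}
We identify \(\Omega\) with \((1,2) \times \TT \subset \TT^2\) and extend functions by zero. Equivalent norms have the same functional completions, so we may use the norm of Theorem~\ref{thm:schrodinger}. The abstract completion is then a closed subspace \(X'\) of \(X\) which embeds in \(L^2(\Omega)\). The Lebesgue null sets thus give a functional completion.

Take \(\chi \in C_c^\infty((1,2))\) equal to \(1\) on a nonempty open interval \(I\). Since
\[
(\ii\partial_r + \partial_\vartheta^2)(\chi u) = \chi (\ii\partial_r + \partial_\vartheta^2) u + \ii\chi' u,
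\]
multiplication by \(\chi(r)\) is bounded from \(X\) to \(X'\). We repeat the proof of Theorem~\ref{thm:weights} for the class \(C_c^\infty(\Omega)\), with \(\omega = I \times \TT\) and with \(J\) chosen so that \(T(\chi F_j) \to 0\) exc.~\(\fA\) along \(J\). The functions \(f_j \in C^\infty(\TT^2)\) are now taken such that
\[
\norm{f_j - F_j} \le \varepsilon_n \quad \text{and} \quad \norm{\chi(f_j - F_j)} \le \eta_j.
\]
We obtain \eqref{eq:convergence} in \(\Omega\) for the functions \(\chi f_j\). As \(\chi f_j = f_j\) on \(\omega\), Proposition~\ref{prop:escape} gives the same contradiction.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:schrodinger} also applies to the weights \((1 + \abs{\tau + \xi^2})^b\) with \(b > 1/2\), which define the periodic versions of Bourgain's spaces \(X^{0,b}\) \cite{Bourgain}. In dimension one, Theorem~\ref{thm:weights} applies to
\[
k(\xi) = 1 + \min_{l \in \Z} \abs{\xi - l^2}.
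\]
The corresponding norm lies between those of \(L^2(\TT)\) and \(W^{1,2}(\TT)\). Since \(k(\xi + w) \le (1 + \abs{w}) k(\xi)\), multiplication by any smooth function is bounded. Hence, the availability of smooth partitions of unity does not ensure the existence of a perfect completion.
\end{remark}

\section{Exceptional classes defined by measures}
\label{sec:measures}

Theorem~\ref{thm:measures} holds because a single rate is valid for all the measures in \(\cM_0\). We obtain this rate by the randomization argument familiar from the theorems of Stein \cite{Stein} and Nikishin \cite{Nikishin}.

\begin{proposition}
\label{prop:measures}
The class \(\fN(\cM_0)\) has the rate \(\delta_n = 2^{-n}\).
\end{proposition}

\begin{proof}
Let \(g_n \in \cF\) with \(\norm{g_n} \le 2^{-n}\), let \(\mu \in \cM_0\), and let \(l \le l'\). If \(\abs{g_n(x)} \ge 1\) for some \(n \in [l,l']\), then
\[
\abs{\pm g_l(x) \pm \dots \pm g_{l'}(x)} \ge 1
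\]
for at least half of the choices of signs. Indeed, changing the sign of \(g_n\) changes the sum by a number of modulus at least \(2\). Each of these sums has norm at most \(2^{1-l}\). Averaging over the signs, we get
\[
\mu\Bigl(\bigcup_{n=l}^{l'} \set{\abs{g_n} \ge 1}\Bigr) \le 2 \sup\set[\big]{\mu(\set{\abs{f} \ge 1}) : f \in \cF, \ \norm{f} \le 2^{1-l}}.
\]
The right-hand side is independent of \(l'\), and it tends to \(0\) as \(l \to \infty\) because \(\mu \in \cM_0\). Hence, \(\mu\)-almost every point belongs to only finitely many of the sets \(\set{\abs{g_n} \ge 1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
Let \(\mu \in \cM\). By (C2) and (C3), every sequence converging to \(0\) in \(\cF\) has a subsequence which converges to \(0\) \(\mu\)-almost everywhere. Convergence in \(\cF\) therefore implies convergence in \(\mu\)-measure. Thus, \(\cM \subset \cM_0\), and so \(\fN(\cM_0) \subset \fN(\cM)\). By Propositions~\ref{prop:measures} and~\ref{prop:refinement}(a), the class \(\cF\) has a functional completion relative to
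\[
\fN(\cM) \cap \fN(\cM_0) = \fN(\cM_0). \qedhere
\]
\end{proof}

For the norms of Theorem~\ref{thm:weights}, even the class \(\fN(\cM_0)\) can be strictly reduced. These norms therefore have functional completions whose exceptional class is not defined by any family of Borel probability measures.

\end{document}
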